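\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[body={15.5cm,22cm}]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essup}{ess\,sup}
\DeclareMathOperator{\expect}{\mathbb{E}}
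\DeclareMathOperator{\prob}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Localization near every weak fluctuation boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an alloy type Schr\"odinger operator on $\R^d$ is localized
near every spectral edge that moves with the coupling, provided the
couplings are independent and log-H\"older continuous of order larger
than $d$. No Lifshitz tail hypothesis is needed. The result covers
internal edges, arbitrary magnetic fields, singular aperiodic backgrounds
and arbitrary uniformly discrete sets of impurities.
\end{abstract}
\maketitle

\section*{Introduction}

This paper is about removing a hypothesis. Consider
$H(\omega)=H_0+\sum_\alpha\omega_\alpha U_\alpha$ in $L^2(\R^d)$, with
independent couplings $\omega_\alpha\in[0,1]$ and nonnegative bumps
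$U_\alpha$ placed on a uniformly discrete set, and put $W=\sum U_\alpha$.
Boutet de Monvel, Lenz, and Stollmann \cite{BLS} call
$E_0=\inf\sigma(H_0)$ a weak fluctuation boundary if
$\inf\sigma(H_0+W)>E_0$. They show that this suffices for a Wegner
estimate. For localization they assume, as does \cite{BNSS}, that in
addition the restrictions to large boxes satisfy
\begin{equation}\label{eq:lif}
\prob\bigl\{\sigma(H^{\Lambda_L(x)}(\omega))\cap[E_0,E_0+L^{-m'}]
\neq\varnothing\bigr\}\le L^{-\xi}
\end{equation}
with some $m'\in(0,2)$ and $\xi>0$. They also require the couplings to be
log-H\"older continuous of order $a>4d/(2-m')$, so that $a>2d$.

Estimates like \eqref{eq:lif} have been verified when the couplings have
thin tails \cite{BCH,KSS}, or when periodicity gives access to Lifshitz
asymptotics \cite{Klo,Ves,KW}. The most general results we know of are
due to M\"uller and Rojas-Molina \cite{MR} and, including internal edges,
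to Seelmann and T\"aufer \cite{ST}. They rest on quantitative unique
continuation, and concern $H_0=-\Delta+V_0$ with bounded $V_0$, relatively
dense impurities and, unless the disorder is restricted, $d\ge2$.

We prove localization without \eqref{eq:lif}, without any of these
structural conditions, and for every $a>d$. All we ask of the energy $E_0$
is that
\begin{equation}\label{eq:star}
E_0\notin\sigma(H_0+tW)\quad\text{for all }0<t<1.\tag{$\star$}
\end{equation}
Weak fluctuation boundaries have this property. So does every edge of
$\bigcup_{0\le t\le1}\sigma(H_0+tW)$, lower or upper, unless it stays in
the spectrum for all $t$.

The idea is to give up the search for a polynomially large gap next to
$E_0$. Condition \eqref{eq:star} says that a Birman--Schwinger operator is
a contraction. This permits exponential weights of a fixed slope at the
energy $E_0$ itself, as long as they are flat around the impurities whose
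coupling is very close to $0$ or $1$. That is the content of
Section~\ref{sec:abstract}.

Section~\ref{sec:wegner} provides a Wegner estimate that works in gaps. It
also improves the one in \cite{BLS}: the volume is replaced by the number
of impurities, and the energy range is larger.

In Section~\ref{sec:decay} we construct the weights by first passage
percolation. Agmon weights from first passage percolation have been used
for nonnegative operators with a nonnegative random potential by Andres and
Pr\'evost \cite{AP} and by David, Gloria, and Mayboroda \cite{DGM}. Here
the contraction property takes the place of positivity.

Section~\ref{sec:loc} contains the main result, Theorem~\ref{thm:main}. It
does not include the results for couplings with atoms that are available
in the presence of unique continuation, see \cite{BK,GK,MR,ST} and, on the
lattice, \cite{LLZ}. We show by an example that in our generality its
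dynamical conclusion is false for Bernoulli couplings.

\section{A weighted inequality and mobility of spectral edges}
\label{sec:abstract}

Throughout this section $H_0$ is any selfadjoint operator in a Hilbert
space $\mathcal H$, $W\ge0$ is bounded, and $H_t:=H_0+tW$. For real
$E\notin\sigma(H_\tau)$ let $K_\tau(E):=W^{1/2}(H_\tau-E)^{-1}W^{1/2}$.
Since $1+AB$ and $1+BA$ are simultaneously invertible, we have the
Birman--Schwinger principle
\begin{equation}\label{eq:BS}
E\notin\sigma(H_t)\iff 1+(t-\tau)K_\tau(E)\text{ is invertible}.
\end{equation}
As $K_\tau(E)$ is selfadjoint, \eqref{eq:star} implies
\begin{equation}\label{eq:contr}
\norm{W^{1/2}RW^{1/2}}\le2,\qquad\text{where }R:=(H_{1/2}-E_0)^{-1}.
\end{equation}

\begin{thm}\label{thm:weight}
Assume \eqref{eq:star}. Let $\Gamma$ be a finite set, let $U_\alpha\ge0$,
$\alpha\in\Gamma$, be bounded operators with $\sum U_\alpha\le W$, and let
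$\omega_\alpha\in(0,1)$. Put
\[
H_\Gamma:=H_{1/2}+\sum_{\alpha\in\Gamma}(\omega_\alpha-\tfrac12)U_\alpha,
\qquad \varepsilon_\alpha:=\min\{\omega_\alpha,1-\omega_\alpha\}.
\]
Suppose that $f\colon\Gamma\to\R$ satisfies
\begin{equation}\label{eq:adm}
\sum_{\beta\in\Gamma}\norm{U_\alpha^{1/2}RU_\beta^{1/2}}
\bigl(e^{\abs{f(\alpha)-f(\beta)}}-1\bigr)\le\varepsilon_\alpha
\quad\text{for all }\alpha\in\Gamma.
\end{equation}
Then, for $u\in D(H_0)$ and $h:=(H_\Gamma-E_0)u$,
\[
\sum_{\alpha\in\Gamma}\varepsilon_\alpha e^{2f(\alpha)}
\norm{U_\alpha^{1/2}u}^2
\le4\sum_{\alpha\in\Gamma}\varepsilon_\alpha^{-1}e^{2f(\alpha)}
\norm{U_\alpha^{1/2}Rh}^2.
\]
\end{thm}

Note that a small $\varepsilon_\alpha$ constrains only one row in
\eqref{eq:adm}. In the usual Combes--Thomas estimate it would limit the
slope of $f$ everywhere.

\begin{proof}
Define $T\colon\mathcal H\to\bigoplus_{\Gamma}\mathcal H$ by
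$Tu=(U_\alpha^{1/2}u)_\alpha$. Since $\norm{Tu}\le\norm{W^{1/2}u}$, we have
$T=SW^{1/2}$ with $\norm S\le1$. By \eqref{eq:contr},
$K:=\frac12TRT^*$ is a contraction. Let $D$ and $e^f$ be the diagonal
operators with entries $2\omega_\alpha-1$ and $e^{f(\alpha)}$. Then
$H_\Gamma=H_{1/2}+\frac12T^*DT$, whence $Tu+KDTu=TRh$. For $w:=e^fTu$ and
$y:=e^fTRh$ this reads
\[
w+KDw+(e^fKe^{-f}-K)Dw=y.
\]
Put $Q:=\sum\varepsilon_\alpha\norm{w_\alpha}^2$. First,
\[
\re\scal{w+KDw,w}\ge\tfrac12\bigl(\norm w^2-\norm{Dw}^2\bigr)
=\sum_\alpha2\omega_\alpha(1-\omega_\alpha)\norm{w_\alpha}^2\ge Q.
\]
Second, the summand $b_{\alpha\beta}$ in \eqref{eq:adm} is symmetric in
$\alpha,\beta$, so that
\[
\abs{\scal{(e^fKe^{-f}-K)Dw,w}}
\le\tfrac12\sum_{\alpha,\beta}b_{\alpha\beta}\norm{w_\alpha}\norm{w_\beta}
\le\tfrac12\sum_{\alpha,\beta}b_{\alpha\beta}\norm{w_\alpha}^2\le\tfrac12Q.
\]
Hence $\frac12Q\le\abs{\scal{y,w}}\le
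Q^{1/2}\bigl(\sum\varepsilon_\alpha^{-1}\norm{y_\alpha}^2\bigr)^{1/2}$,
which is the claim.
\end{proof}

The next lemma tells us which edges satisfy \eqref{eq:star}.

\begin{lem}\label{lem:edge}
Let $E_0$ be a boundary point of $\Sigma:=\bigcup_{0\le t\le1}\sigma(H_t)$.
Then either \eqref{eq:star} holds, or $E_0\in\sigma(H_t)$ for all
$t\in[0,1]$. If $W\ge c>0$, then \eqref{eq:star} holds.
\end{lem}

\begin{proof}
Take real $E_n\notin\Sigma$ with $E_n\to E_0$. Suppose that
$E_0\notin\sigma(H_\tau)$ for some $\tau\in[0,1]$. The selfadjoint operators
$1+(t-\tau)K_\tau(E_n)$ are invertible for $t\in[0,1]$ and equal to $1$ at
$t=\tau$, so they are positive. In the limit,
$M(t):=1+(t-\tau)K_\tau(E_0)\ge0$ on $[0,1]$. Now $M$ is affine,
$M(\tau)=1$, and each $t\in(0,1)$ is a convex combination of $\tau$ and an
endpoint in which $\tau$ has positive weight. Thus $M(t)$ is invertible,
and \eqref{eq:BS} gives \eqref{eq:star}.

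If $W\ge c$, then \eqref{eq:contr}, applied at $E_n$, gives
$\dist(E_n,\sigma(H_{1/2}))\ge c/2$. So we can take $\tau=\frac12$.
\end{proof}

\section{Wegner estimates in gaps}\label{sec:wegner}

We now fix the class of models. We use the maximum norm on $\R^d$, write
$\Lambda_L(x)=\{y:\abs{y-x}<L\}$ and $\Lambda_L=\Lambda_L(0)$, and put
$\norm u_B=\norm{\chi_Bu}$. Spectral projections are denoted by $P_J(\cdot)$.
\begin{enumerate}
\item[(A1)] $H_0=-\nabla_A^2+V_0$, where $\nabla_A=\nabla-iA$ with
$A\in L^2_\loc(\R^d;\R^d)$, and $V_0=V_+-V_-$ with $0\le V_+\in L^1_\loc$
and $0\le V_-\in L^r_{\loc,\mathrm{unif}}$ for some $r\ge1$, $r>d/2$.
\item[(A2)] The set $\cI\subset\R^d$ is uniformly discrete, and the
$U_\alpha$, $\alpha\in\cI$, are measurable functions with
$0\le U_\alpha\le C_U\chi_{\Lambda_{R_U}(\alpha)}$. We put
$W=\sum_{\alpha\in\cI}U_\alpha$.
\item[(A3)] $\prob$ is a (completed) Borel probability measure on
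$\Omega=[0,1]^\cI$, and $H(\omega)=H_0+\sum_\alpha\omega_\alpha U_\alpha$.
In terms of regular conditional distributions,
\[
s(\varepsilon):=\sup_\alpha\,\essup_{(\omega_\beta)_{\beta\ne\alpha}}\,
\sup_{\lambda\in\R}\prob\{\omega_\alpha\in[\lambda,\lambda+\varepsilon]
\mid(\omega_\beta)_{\beta\ne\alpha}\}.
\]
\end{enumerate}
Couplings in $[0,\eta_{\max}]$ are covered by rescaling the $U_\alpha$.
Operators are defined by closing their forms on $C_c^\infty(\R^d)$. A
superscript $G$ indicates the Dirichlet restriction to an open set $G$.
Constants $C$ may change from line to line. They never depend on $\omega$,
on positions or on length scales.

Fix $c$ with $\hat H:=H_0+c\ge1$. Since $V_-$ is infinitesimally form
bounded,
\begin{equation}\label{eq:form}
\norm{\hat H^{1/2}u}^2\asymp\norm{\nabla_Au}^2+\norm{(1+V_+)^{1/2}u}^2.
\end{equation}
By a \emph{cutoff} we mean a function $\theta\in C_c^\infty(\R^d;[0,1])$
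whose first and second derivatives are bounded by a fixed, sufficiently
large constant depending on $d$. We use three standard facts. The first two
hold uniformly for $E$ in bounded sets.
\begin{enumerate}
\item[(F1)] \emph{For measurable $B$ we have
$\norm{\chi_BP_{(-\infty,E]}(H(\omega))}_\HS^2\le C\abs B$.}
This follows from the diamagnetic inequality
$\abs{e^{-H(\omega)}u}\le e^{\Delta+V_-}\abs u$ and the boundedness of
$e^{\Delta+V_-}\colon L^2\to L^\infty$, see \cite{Sim79} and
\cite[Sections B.1, B.13]{Sim82}.
\item[(F2)] \emph{Let $\theta$ be a cutoff and let $u\in D(H_0)$ solve
$(H(\omega)-E)u=0$ on the $1$-neighborhood of $\supp\theta$. Then
$\theta u\in D(H_0)$ and $\norm{(H(\omega)-E)\theta u}\le C\norm u_B$, where
$B$ is the $1$-neighborhood of $\supp\nabla\theta$.}
Indeed,
$(H(\omega)-E)\theta u=-2\nabla\theta\cdot\nabla_Au-(\Delta\theta)u$. For
real Lipschitz $\varphi$ supported in $B$, the form of $H(\omega)-E$ at
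$\varphi u$ equals $\norm{u\nabla\varphi}^2$, and \eqref{eq:form} bounds the
gradient term.
\item[(F3)] \emph{Under \eqref{eq:star} there is $\gamma\in(0,1]$ such that
$\norm{e^fRe^{-f}}\le C$ for all bounded, real, $\gamma$-Lipschitz $f$. In
particular,
$\norm{U_\alpha^{1/2}RU_\beta^{1/2}}\le Ce^{-\gamma\abs{\alpha-\beta}}$.}
This is the Combes--Thomas argument \cite{CT}. Conjugation with $e^f$
changes the form by at most
$C\gamma\norm{\hat H^{1/2}u}\norm{\hat H^{1/2}v}$, and
$\hat H^{1/2}R\hat H^{1/2}$ is bounded, so a Neumann series applies.
\end{enumerate}

Boundary conditions can fill a gap. We therefore also allow for another
kind of local Hamiltonian, in which the couplings outside a finite set
$\Gamma\subset\cI$ are frozen:
\[
H_{t,\Gamma}(\omega):=H_t+\sum_{\alpha\in\Gamma}(\omega_\alpha-t)U_\alpha .
\]

\begin{thm}\label{thm:wegner}
Assume \emph{(A1)--(A3)}. For $t,E_1\in\R$ and $g>0$ there is a constant
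$C_{\mathrm W}$ such that
\[
\expect\bigl\{\tr P_J(H^G_{t,\Gamma}(\omega))\bigr\}
\le C_{\mathrm W}\cdot\#\Gamma\cdot s(\abs J)
\]
for all open $G\subset\R^d$, all finite $\Gamma\subset\cI$ and all compact
intervals $J\subset(-\infty,E_1]$ with $\abs J>0$ and
$\dist(J,\sigma(H_t^G))\ge g$.
\end{thm}

\begin{proof}
By (F1), $U_\alpha^{1/2}\hat H^{-1/2}$ is the sum of an operator of
arbitrarily small norm and one whose Hilbert--Schmidt norm is bounded,
both uniformly in $\alpha$. So for $\epsilon>0$ there are $N$ and nonrandom
orthogonal projections $\Pi_\alpha$ of rank at most $N$ with
$\norm{(1-\Pi_\alpha)U_\alpha^{1/2}\hat H^{-1/2}}\le\epsilon$. In particular
$H:=H^G_{t,\Gamma}(\omega)$ is a relatively compact perturbation of $H_t^G$,
and $P_J(H)$ has finite rank.

Let $H\psi=E\psi$ with $E\in J$ and $\norm\psi=1$, and extend $\psi$ by zero.
Then
\[
g^2\le\norm{(H_t^G-E)\psi}^2
=\Bigl\lVert\sum_{\alpha\in\Gamma}(\omega_\alpha-t)U_\alpha\psi\Bigr\rVert^2
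\le(1+\abs t)^2\norm W\sum_{\alpha\in\Gamma}\norm{U_\alpha^{1/2}\psi}^2 .
\]
Take cutoffs $\theta_\alpha$ equal to $1$ on $\Lambda_{R_U}(\alpha)$ and
supported in $\Lambda_{R_U+1}(\alpha)$. By \eqref{eq:form} and (A2),
\[
\sum_{\alpha\in\Gamma}\norm{(1-\Pi_\alpha)U_\alpha^{1/2}\psi}^2
\le\epsilon^2\sum_{\alpha\in\Gamma}\norm{\hat H^{1/2}\theta_\alpha\psi}^2
\le C\epsilon^2\norm{\hat H^{1/2}\psi}^2\le C(t,E_1)\,\epsilon^2 .
\]
For small $\epsilon$ we obtain the uncertainty principle
$1\le C\sum_{\alpha\in\Gamma}\norm{\Pi_\alpha U_\alpha^{1/2}\psi}^2$. Summing
over an eigenbasis, we see that $\tr P_J(H)$ is at most $C$ times a sum of
at most $N\#\Gamma$ terms $\norm{P_J(H)U_\alpha^{1/2}\phi}^2$, with nonrandom
$\phi\in L^2(G)$, $\norm\phi\le1$.

It remains to average one such term over $\lambda=\omega_\alpha$, the other
couplings being fixed. This is spectral averaging as in \cite{CHK}; here is
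a proof. Write $U=U_\alpha$, $H=H'+\lambda U$, $\varepsilon=\abs J$,
$z=\min J+2iC_U\varepsilon$, and
\[
v=(H'+\lambda U-z)^{-1}U^{1/2}\phi,\qquad
\Phi(\lambda)=\im\scal{U^{1/2}v,\phi}=\scal{(\im z-U\im\lambda)v,v}.
\]
The function $\Phi$ is harmonic and nonnegative for
$\im\lambda<2\varepsilon$, and bounded for $\im\lambda\le0$. At
$\lambda=-iy$, $y>0$, we have
$y\norm{U^{1/2}v}^2\le\Phi\le\norm{U^{1/2}v}$, so $\Phi(-iy)\le1/y$. Letting
$y\to\infty$ in Poisson's formula gives $\int_\R\Phi\le\pi$. By Harnack's
inequality, $\Phi(\lambda)\le3\Phi(\lambda')$ for real $\lambda,\lambda'$ with
$\abs{\lambda-\lambda'}\le\varepsilon$. So the conditional distribution $\nu$
of $\omega_\alpha$ satisfies
\[
\int\Phi\,d\nu\le\frac3\varepsilon\int_\R\nu([\lambda',\lambda'+\varepsilon])
\Phi(\lambda')\,d\lambda'\le\frac{3\pi s(\varepsilon)}\varepsilon .
\]
Finally, $\norm{P_J(H)U^{1/2}\phi}^2\le C\varepsilon\Phi(\lambda)$ by the
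spectral theorem.
\end{proof}

\begin{cor}\label{cor:wegner}
Assume \emph{(A1)--(A3)} and let
$E_1<E_\infty:=\sup_{t\ge0}\inf\sigma(H_t)$. Then, for all boxes $\Lambda$ and
compact intervals $J\subset(-\infty,E_1]$ with $\abs J>0$,
\[
\expect\bigl\{\tr P_J(H^\Lambda(\omega))\bigr\}
\le C\cdot\#\{\alpha\in\cI:U_\alpha\chi_\Lambda\ne0\}\cdot s(\abs J).
\]
\end{cor}

\begin{proof}
Choose $t$ with $\inf\sigma(H_t)>E_1$, let $G=\Lambda$, and let $\Gamma$ be the
set on the right. Then $H^G_{t,\Gamma}(\omega)=H^\Lambda(\omega)$ and
$\inf\sigma(H_t^G)\ge\inf\sigma(H_t)$.
\end{proof}

\begin{rem*}
In \cite[Theorem 2.1]{BLS} one has $A=0$, $E_1<\inf\sigma(H_1)$ and the factor
$\abs\Lambda$. For relatively dense impurities and bounded coefficients,
Wegner estimates hold at all energies, see Klein \cite{Kle} and T\"aufer and
Tautenhahn \cite{TT}. The threshold $E_\infty$ appears in both papers, and we
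follow \cite{Kle} in applying the uncertainty principle to the random
operator itself. For surface models see also \cite{Kit}.
\end{rem*}

\section{Decay of solutions at weak fluctuation boundaries}\label{sec:decay}

From now on we add two assumptions.
\begin{enumerate}
\item[(A4)] The $\omega_\alpha$ are independent, and there is $a>d$ with
$s(\varepsilon)\le C\abs{\ln\varepsilon}^{-a}$ for $0<\varepsilon<1$.
\item[(A5)] The energy $E_0\in\R$ satisfies \eqref{eq:star}.
\end{enumerate}
As in Theorem~\ref{thm:weight} we write $H_\Gamma=H_{1/2,\Gamma}(\omega)$ and
$\varepsilon_\alpha=\min\{\omega_\alpha,1-\omega_\alpha\}$.

\begin{Def*}
Let $m>0$ and let $J$ be a compact interval. The box $\Lambda_L(x)$ is
\emph{$(m,J)$-good} for $\omega$ if
\[
\norm u_{\Lambda_L(x)}\le e^{-mL}\norm u_{\Lambda_{3L}(x)}
\]
whenever $E\in J$ and $u\in D(H_0)$ solves $(H(\omega)-E)u=0$ on
$\Lambda_{3L}(x)$. Otherwise it is \emph{$(m,J)$-bad}.
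\end{Def*}

The bad event is a projection of a Borel subset of the Polish space
$\Omega\times J\times D(H_0)$, hence measurable. For $L\ge R_U$ it depends only
on the couplings in $\Lambda_{4L}(x)$.

Fix $\zeta\in(d/a,1)$ and put
\[
q_0:=\tfrac12(a\zeta-d),\qquad I_L:=[E_0-e^{-L^\zeta},E_0+e^{-L^\zeta}].
\]
The following initial estimate is our substitute for \eqref{eq:lif}.

\begin{thm}\label{thm:initial}
Assume \emph{(A1)--(A5)}. There is $m>0$ such that, for all large $L$ and all
$x\in\R^d$,
\[
\prob\{\Lambda_L(x)\text{ is $(2m,I_L)$-bad}\}\le L^{-q_0}.
\]
\end{thm}

With $\gamma$ from (F3), we surround each impurity by the cube
\[
B_\alpha:=\{y:\abs{y-\alpha}\le\rho_\alpha\},\qquad
\rho_\alpha:=\frac2\gamma\ln\frac1{\varepsilon_\alpha}.
\]
The radii are independent, and
$\prob\{\rho_\alpha\ge r\}\le2s(e^{-\gamma r/2})\le Cr^{-a}$. We first show that
free travel through the large cubes does not shorten distances much. The
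counting is of the kind used for greedy lattice animals \cite{CGGK}; compare
\cite{GT} for the Poisson Boolean model.

\begin{lem}\label{lem:fpp}
There is $r_*>0$ such that, for all large $L$ and all $x$, the following holds
with probability at least $1-L^{-q_0}$, where $\Gamma=\cI\cap\Lambda_{3L}(x)$.
\begin{enumerate}[\rm(i)]
\item $\rho_\alpha\le L^\zeta$ for all $\alpha\in\Gamma$.
\item There is a $1$-Lipschitz function $\varphi\colon\R^d\to[0,L/2]$ that
vanishes on $\Lambda_L(x)$, equals $L/2$ outside $\Lambda_{2L}(x)$, and is
constant on each $B_\alpha$ with $\alpha\in\Gamma$ and $\rho_\alpha\ge r_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (i) fails with probability at most $CL^{d-a\zeta}=CL^{-2q_0}$.

Call a sequence of distinct sites $\alpha_1,\dots,\alpha_n\in\Gamma$ a
\emph{tour} if $\sum_{i=1}^n\abs{\alpha_i-\alpha_{i-1}}\le3L$, where
$\alpha_0:=x$. Subsequences of tours are tours. For $0<\lambda\le1$ we have
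$\sup_y\sum_{\alpha\in\cI}e^{-\lambda\abs{\alpha-y}}\le C\lambda^{-d}$, so there
are at most $e^{3\lambda L}(C\lambda^{-d})^n$ tours with $n$ sites.

Say that $\alpha$ is of class $j$ if $2^j\le\rho_\alpha<2^{j+1}$, and take
$\lambda=\lambda_j:=2^{-j/\zeta}$. The probability that some tour consists of
$n$ sites of class $j$ is at most
\[
e^{3\lambda_jL}\bigl(C2^{-j(a-d/\zeta)}\bigr)^n\le e^{3\lambda_jL-n}
\quad\text{for }j\ge j_*,
\]
if $j_*$ is large. We enlarge $j_*$ so that
$6\sum_{j\ge j_*}2^j\lambda_j\le\frac18$, put $r_*=2^{j_*}$, and call
$\alpha\in\Gamma$ \emph{large} if $\rho_\alpha\ge r_*$. Outside an event of
probability at most $CL^{-2q_0}+Ce^{-\ln^2L}\ln L\le L^{-q_0}$, property (i)
holds and no tour contains more than $3\lambda_jL+\ln^2L$ sites of class $j$,
for any $j\ge j_*$. Every tour of large sites then satisfies
\begin{equation}\label{eq:tour}
\sum_i\rho_{\alpha_i}\le\sum_{r_*\le2^j\le L^\zeta}2^{j+1}(3\lambda_jL+\ln^2L)
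\le\frac L8+4L^\zeta\ln^2L\le\frac L4 .
\end{equation}

Let $\varphi_0(y)$ be the infimum of
\[
\dist(\Lambda_L(x),B_{\alpha_1})+\dist(B_{\alpha_1},B_{\alpha_2})+\dots
+\dist(B_{\alpha_n},y)
\]
over all finite sequences of large sites, the empty sequence contributing
$\dist(\Lambda_L(x),y)$. By erasing loops we see that the infimum is attained
by a sequence of distinct sites. The function $\varphi_0$ is $1$-Lipschitz and
vanishes on $\Lambda_L(x)$. It is constant on $B_\beta$ for large $\beta$,
because $\beta$ can be appended to any sequence.

Suppose that $\varphi_0(y)<L/2$ for some $y\notin\Lambda_{2L}(x)$. A minimizing
sequence satisfies $L\le\varphi_0(y)+2\sum\rho_{\alpha_i}$, so its radii sum to
more than $L/4$. Take its shortest initial segment with this property. By
(i), the radii of that segment sum to at most $L/4+L^\zeta\le L/2$, so along it
\[
\sum\abs{\alpha_i-\alpha_{i-1}}\le L+\varphi_0(y)+2\sum\rho_{\alpha_i}\le3L.
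\]
The segment is thus a tour, contrary to \eqref{eq:tour}. Hence
$\varphi=\min\{\varphi_0,L/2\}$ has the properties in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
We work on the event of Lemma~\ref{lem:fpp} and put $f=-\kappa\varphi$ with
$0<\kappa\le\gamma/4$. By (F3), the summand in \eqref{eq:adm} is at most
$C\kappa\abs{\alpha-\beta}e^{-3\gamma\abs{\alpha-\beta}/4}$. If $\alpha$ is
large, it vanishes for $\abs{\alpha-\beta}\le\rho_\alpha$. So there is a
constant $C_1$ such that the left side of \eqref{eq:adm} is at most
$C_1\kappa$ for all $\alpha\in\Gamma$, and at most
$C_1\kappa e^{-\gamma\rho_\alpha/2}=C_1\kappa\varepsilon_\alpha$ for large
$\alpha$. The other sites have $\varepsilon_\alpha>e^{-\gamma r_*/2}$. Therefore
\eqref{eq:adm} holds once $C_1\kappa\le e^{-\gamma r_*/2}$. We fix such a
$\kappa$; it does not depend on $L$.

Let $v\in D(H_0)$ and $h=(H_\Gamma-E_0)v$. By (i),
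$\varepsilon_\alpha^{-2}\le e^{L^\zeta}$. Moreover $e^f\asymp e^{f(\alpha)}$ on
$\supp U_\alpha$. Theorem~\ref{thm:weight} and (F3) give
\[
\sum_{\alpha\in\Gamma}\norm{e^fU_\alpha^{1/2}v}^2
\le Ce^{L^\zeta}\norm{e^fRh}^2\le Ce^{L^\zeta}\norm{e^fh}^2 .
\]
Since $v=Rh-R\sum_{\alpha\in\Gamma}(\omega_\alpha-\frac12)U_\alpha v$, another
application of (F3) yields $\norm{e^fv}\le Ce^{L^\zeta/2}\norm{e^fh}$. For
$E\in I_L$ and large $L$ the term $(E-E_0)v$ can be absorbed, so
\[
\norm{e^fv}\le Ce^{L^\zeta/2}\norm{e^f(H_\Gamma-E)v}.
\]
Now let $u$ solve $(H(\omega)-E)u=0$ on $\Lambda_{3L}(x)$. Take $v=\theta u$,
with a cutoff equal to $1$ on $\Lambda_{2L}(x)$ and supported in
$\Lambda_{2L+1}(x)$. Then $(H_\Gamma-E)v=(H(\omega)-E)v$ vanishes on
$\Lambda_{2L}(x)$, and outside this box $f=-\kappa L/2$. By (F2),
\[
\norm u_{\Lambda_L(x)}\le Ce^{L^\zeta/2-\kappa L/2}\norm u_{\Lambda_{3L}(x)}.
\]
The theorem follows with $m=\kappa/8$.
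\end{proof}

\section{Localization near weak fluctuation boundaries}\label{sec:loc}

We can now state the main result. As usual, $X$ is the position operator.

\begin{thm}\label{thm:main}
Assume \emph{(A1)--(A5)}. There is $\delta>0$ such that the following holds
for $I^\circ=(E_0-\delta,E_0+\delta)$.
\begin{enumerate}[\rm(a)]
\item Almost surely, $H(\omega)$ has no continuous spectrum in $I^\circ$, and
every eigenfunction $\psi$ with eigenvalue in $I^\circ$ satisfies
$e^{c\abs X}\psi\in L^2$, with a nonrandom $c>0$.
\item For $0\le p<(a-d)/2$,
\[
\sup_{x\in\R^d}\expect\Bigl\{\sup_\eta\,\bigl\lVert\abs{X-x}^p\,
\eta(H(\omega))\,\chi_{\Lambda_1(x)}\bigr\rVert_\HS^2\Bigr\}<\infty,
\]
where $\eta$ runs through the Borel functions with
$\abs\eta\le\chi_{I^\circ}$.
\end{enumerate}
If \emph{(A4)} holds for every $a$, as it does for uniformly H\"older
continuous distributions, then \emph{(b)} holds for all $p$ with the same
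$\delta$.
\end{thm}

Together with Lemma~\ref{lem:edge} this gives:

\begin{cor}\label{cor:edge}
Assume \emph{(A1)--(A4)}. Then \emph{(a)} and \emph{(b)} hold at every boundary
point $E_0$ of $\Sigma$ that lies outside $\sigma(H_t)$ for at least one
$t\in[0,1]$. In particular they hold at $E_0=\inf\sigma(H_0)$ if
$\inf\sigma(H_0+W)>E_0$, and at all boundary points of $\Sigma$ if $W\ge c>0$.
\end{cor}

\begin{rems*}
\begin{enumerate}[(1)]
\item The corollary contains \cite[Theorem 3.1]{BLS}, with \eqref{eq:lif}
deleted and $a>4d/(2-m')$ relaxed to $a>d$. Our assumptions do not imply
\eqref{eq:lif}. For a single well with a single impurity, the probability
there is at least $\prob\{\omega_\alpha\le cL^{-m'}\}$ for some $c>0$, and this
can be of order $(\ln L)^{-a}$.
\item One always has $\sigma(H(\omega))\subset\Sigma$, since
$\norm{K_{1/2}(E)}<2$ for $E\notin\Sigma$ and
$\abs{\sum(\omega_\alpha-\frac12)U_\alpha}\le W/2$. For periodic models with
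identically distributed couplings of support $[0,1]$, the set $\Sigma$ is the
almost sure spectrum \cite{KSS}.
\item An edge that stays in $\sigma(H_t)$ for all $t$ need not be localized:
take $H_0=-\Delta$, $\cI$ finite and $E_0=0$.
\item For couplings with bounded densities, \cite{BNSS} and \cite{ST} obtain
exponential and subexponential kernel bounds for their models. These are
stronger than (b). We do not claim that the condition $a>d$ is optimal.
\end{enumerate}
\end{rems*}

The proof has two steps. The first is a multiscale analysis in the manner of
\cite{FS,DK}, carried out on energy intervals so short that it is essentially
a fixed energy argument.

Take $m$ from Theorem~\ref{thm:initial} and a large $L_0$. Let
$L_{k+1}=Y_kL_k$, where $Y_k$ is the least odd integer $\ge\ln^2L_k$. Put
$I=I_{L_0}$, so that $\delta=e^{-L_0^\zeta}$. For an interval $J$, let $3J$ be
the concentric interval of threefold length. We may assume that
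$\dist(3I,\sigma(H_{1/2}))\ge\frac12\dist(E_0,\sigma(H_{1/2}))$.

Let $\cJ_0=\{I\}$. Obtain $\cJ_{k+1}$ by repeatedly bisecting the members of
$\cJ_k$ into closed \emph{cells} $J$, until
\[
\tfrac12e^{-mL_k/2}<\abs J\le e^{-mL_k/2}.
\]

\begin{lem}\label{lem:msa}
If $L_0$ is large enough, then for every $q<a-d$
\[
\sup_{x\in\R^d,\;J\in\cJ_k}\prob\{\Lambda_{L_k}(x)\text{ is $(m,J)$-bad}\}
=O(L_k^{-q})\qquad(k\to\infty).
\]
\end{lem}

\begin{proof}
Let $m_0=2m$ and $m_{k+1}=m_k-C_2/Y_k$, with a constant $C_2$ found below. Since
$\sum_k1/Y_k\le\sum_k(k+\ln L_0)^{-2}$, we have $m_k\ge m$ for large $L_0$. Let
$p_k$ be the supremum in the statement, with $m_k$ in place of $m$. We claim
that
\begin{equation}\label{eq:rec}
p_{k+1}\le CY_k^{2d}\bigl(p_k^2+L_k^{d-a}\bigr).
\end{equation}
This suffices. Indeed $p_0\le L_0^{-q_0}$ by Theorem~\ref{thm:initial}, so
$p_k\le L_k^{-q_0}$ by induction if $L_0$ is large. Then \eqref{eq:rec} improves
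any bound $O(L_k^{-q})$ to $O(L_k^{-q'})$ for all $q'<\min\{2q,a-d\}$.

To prove \eqref{eq:rec}, write $\ell=L_k$, $Y=Y_k$, $L=Y\ell$, fix
$J\in\cJ_{k+1}$, and take $x$ as the origin. Let $n=(3Y-1)/2$. The boxes
$\Lambda_\ell(2\ell z)$ with $z\in\Z^d$, $\abs z\le n$, tile $\Lambda_{3L}$, and
those with $\abs z\le n-Y$ tile $\Lambda_L$. Call $z$ good or bad according as
its box is $(m_k,J)$-good or bad, and put
$\Gamma(z)=\cI\cap\Lambda_{10\ell}(2\ell z)$. We exclude two events:
\begin{itemize}
\item There are bad $z,z'$ with $\abs z,\abs{z'}\le n$ and $\abs{z-z'}\ge4$. By
independence, this has probability at most $(3Y)^{2d}p_k^2$.
\item $\sigma(H_{\Gamma(z)})$ meets $3J$ for some $\abs z\le n$. By
Theorem~\ref{thm:wegner}, this has probability at most
$CY^d\ell^ds(3\abs J)\le CY^d\ell^{d-a}$.
\end{itemize}
Let $E\in J$, let $u$ solve $(H(\omega)-E)u=0$ on $\Lambda_{3L}$, and put
$v(z)=\norm u_{\Lambda_\ell(2\ell z)}$. Consider $\abs z\le n-5$. If $z$ is good,
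then
\[
v(z)\le\vartheta\max_{\abs{z'-z}\le1}v(z'),\qquad
\vartheta:=3^{d/2}e^{-m_k\ell}\le\tfrac12 .
\]
If $z$ is bad, all $z'$ with $\abs{z'-z}=4$ are good. Take a cutoff $\theta$ equal
to $1$ on $\Lambda_{8\ell}(2\ell z)$ and supported in
$\Lambda_{8\ell+1}(2\ell z)$. By (F2),
\[
v(z)\le\frac{\norm{(H_{\Gamma(z)}-E)\theta u}}{\abs J}
\le Ce^{m\ell/2}\vartheta\max_{\abs{z'-z}\le5}v(z')
\le\tfrac12\max_{\abs{z'-z}\le5}v(z').
\]
Start at a point $z$ with $\abs z\le n-Y$ and $v(z)>0$, and keep jumping to a
maximizing $z'$ until the region $\abs z\le n-5$ is left. Each jump at least
doubles $v$, so no point is visited twice. There are at most $4^d$ bad points.
Hence at least $Y-c_d$ jumps start from good points, where
$c_d=5+5\cdot4^d$. It follows that
\[
\norm u_{\Lambda_L}\le Y^{d/2}\vartheta^{Y-c_d}\norm u_{\Lambda_{3L}}
\le e^{-(m_k-C_2/Y)L}\norm u_{\Lambda_{3L}},
\]
with $C_2=C_2(d,m)$, because $Y\le\ell$ and $m_k\le2m$. This proves
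\eqref{eq:rec}.
\end{proof}

The second step leads from fixed energies to spectral measures. Comparing the
spectra of two boxes would cost a second volume factor and require $a>2d$.
Instead we borrow from Bourgain and Kenig \cite{BK} and Germinet and Klein
\cite{GK} the idea of pinning down the energy by a succession of independent
shells of good boxes. In our version, energies are weighted by the spectral
measure rather than counted.

From here on $L_0$ is fixed, and constants may depend on it. We take $x$ as the
origin; all estimates are uniform in $x$. Put $\chi=\chi_{\Lambda_1}$ and
\[
\cA_L=\Lambda_{2L}\setminus\Lambda_L,\qquad H^{(r)}=H_{\cI\cap\Lambda_r},\qquad
\mu_r(B)=\norm{P_B(H^{(r)})\chi}_\HS^2 .
\]
Each $H^{(r)}$ is of the form $H(\omega')$ with $\omega'\in\Omega$, so
$\mu_r(3I)\le C$ by (F1). Its spectrum in $3I$ is discrete.

\begin{lem}\label{lem:red}
For all large $L$ there is a random, relatively open set $Z_L\subset I$, taking
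finitely many values, with the following properties.
\begin{enumerate}[\rm(i)]
\item If $E\in I\setminus Z_L$ and $u\in D(H_0)$ solves $(H(\omega)-E)u=0$ on
$\Lambda_{4L}$, then $\norm u_{\cA_L}\le e^{-mL/6}\norm u_{\Lambda_{4L}}$.
\item $\sup_{N\ge5L}\expect\{\mu_N(Z_L)\}=O(L^{-q})$ for every $q<a-d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j_0$ and $k$ be the largest indices with $L_{j_0}\le L^{1/3}$ and
$L_k\le L/\ln^4L$. Then $L_{j_0}\ge L^{1/4}$, $L_k\ge L/(2\ln^6L)$ and
$k\le\ln L$. Put $w=L/(9\ln L)$, so that $3kw\le L/3$.

\emph{Tests for the cells.} Given $J\in\cJ_j$ with $j_0\le j\le k$, call a point
$y$ of the grid $2L_j\Z^d$ bad if $\Lambda_{L_j}(y)$ is $(m,J)$-bad. Grid points
at distance $2L_j$ are neighbors.
\begin{itemize}
\item For $j<k$, the cell $J$ \emph{fails} if the region
$(3j+1)w\le\abs y\le(3j+2)w$ contains a chain of
$n_j:=\lfloor w/(2L_j)\rfloor$ distinct bad points, each a neighbor of the
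next.
\item For $j=k$, the cell $J$ \emph{fails} if there is a bad point with
$L/2\le\abs y\le3L$.
\end{itemize}
In both cases, failure depends only on the $\omega_\alpha$ with
$\abs\alpha\ge3jw$. Let $S_j$ be the union of the failing cells in $\cJ_j$. Let
$Z_L\subset S_k$ be the complement in $I$ of the union of the nonfailing cells
in $\cJ_k$.

For $E\in I\setminus Z_L$ we may iterate the inequality defining good boxes
$\lfloor L/(5L_k)\rfloor$ times, starting from any grid box that meets $\cA_L$.
This gives
\[
\norm u_{\cA_L}\le C(\ln L)^{3d}
\bigl(3^{d/2}e^{-mL_k}\bigr)^{\lfloor L/(5L_k)\rfloor}\norm u_{\Lambda_{4L}},
\]
and (i) follows.

Let $\pi_j$ be the largest probability of failure in $\cJ_j$, and let $p_j$ be as
in the proof of Lemma~\ref{lem:msa}. Among any $n$ grid points there are at least
$n/7^d$ at mutual distance $\ge8L_j$, and these are bad independently. So, for
large $L$,
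\begin{equation}\label{eq:pi}
\pi_j\le CL^d\bigl(3^dp_j^{1/7^d}\bigr)^{n_j}\le CL^de^{-n_j}\quad(j<k),
\qquad\pi_k\le C(\ln L)^{6d}p_k .
\end{equation}
Here $n_j\ge\ln^2L$. Moreover $n_{j_0}\ge\sqrt L$ and
$\#\cJ_{j_0}\le Ce^{mL^{1/3}}$, whence
\begin{equation}\label{eq:start}
\expect\{\mu_N(S_{j_0})\}\le C\prob\{S_{j_0}\ne\varnothing\}\le Ce^{-\sqrt L/2}.
\end{equation}

\emph{Decoupling.} Let $j_0\le j<k$ and $r=3(j+1)w$. Let $J\in\cJ_{j+1}$ be
contained in a nonfailing cell $J'\in\cJ_j$; good and bad now refer to $J'$.
Let $\cC$ be the smallest subset of $2L_j\Z^d$ that contains all grid points
with $\abs y<(3j+1)w$ and all bad neighbors of its own elements. As $J'$ does
not fail, $\cC\subset\Lambda_{(3j+2)w}$. All neighbors of $\cC$ outside $\cC$
are good.

Choose a cutoff $\theta$ that equals $1$ on the $2$-neighborhood of
$\bigcup_{y\in\cC}\Lambda_{L_j}(y)$ and is supported in the $3$-neighborhood. Up
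to a null set, the $1$-neighborhood of $\supp\nabla\theta$ is covered by the
boxes of the good neighbors. Also $\chi\theta=\chi$, and $H^{(r)}$ agrees with
$H(\omega)$ on $\supp\theta$. If $N\ge5L$ and $H^{(N)}\psi=E\psi$ with $E\in J$,
then $\psi$ solves $(H(\omega)-E)\psi=0$ on $\Lambda_{4L}$, and (F2) gives
\[
\norm{(1-P_{3J}(H^{(r)}))\theta\psi}
\le\frac{\norm{(H^{(r)}-E)\theta\psi}}{\abs J}
\le Ce^{-mL_j/2}\norm\psi_{\Lambda_L}.
\]
Hence $\norm{\chi\psi}^2\le2\norm{\chi P_{3J}(H^{(r)})\theta\psi}^2
+Ce^{-mL_j}\norm\psi_{\Lambda_L}^2$. Since $\theta$ does not depend on $\psi$,
summation over an orthonormal eigenbasis of the range of $P_J(H^{(N)})$ yields
\begin{equation}\label{eq:dec}
\mu_N(J)\le2\mu_r(3J)+Ce^{-mL_j}\norm{\chi_{\Lambda_L}P_J(H^{(N)})}_\HS^2 .
\end{equation}

\emph{Averaging.} The set $S_{j+1}\setminus S_j$ is covered by failing cells to
which \eqref{eq:dec} applies. With (F1) we get
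\[
\mu_N(S_{j+1}\setminus S_j)\le2\sum_{J\in\cJ_{j+1}}
\mathbf 1_{\{J\text{ fails}\}}\,\mu_r(3J)+CL^de^{-mL_j}.
\]
The indicator depends on the couplings outside $\Lambda_r$, and $\mu_r$ on those
inside. Furthermore $\sum_J\mu_r(3J)\le4\mu_r(3I)\le C$. By independence,
\[
\expect\{\mu_N(S_{j+1}\setminus S_j)\}\le C\pi_{j+1}+CL^de^{-mL^{1/4}}.
\]
We sum over the at most $\ln L$ values of $j$. Then \eqref{eq:pi},
\eqref{eq:start} and the bound on $p_k$ give (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $H=H(\omega)$. Let $\abs\eta\le\chi_{I^\circ}$ and $N\ge5L$. We split $\eta$
into its parts on $Z_L$ and on $I\setminus Z_L$. Lemma~\ref{lem:red}(i), applied
to the eigenfunctions of $H^{(N)}$, and (F1) give
\begin{align*}
\norm{\chi_{\cA_L}\eta(H^{(N)})\chi}_\HS^2
&\le2\mu_N(Z_L)+2\norm{\chi_{\cA_L}P_{I\setminus Z_L}(H^{(N)})}_\HS^2\\
&\le2\mu_N(Z_L)+CL^de^{-mL/3}.
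\end{align*}
Put $M_L=\liminf_{N\to\infty}\mu_N(Z_L)$, along the integers. By Fatou's lemma,
$\expect\{M_L\}=O(L^{-q})$ for $q<a-d$. Now $H^{(N)}\to H$ in the strong
resolvent sense, and the Hilbert--Schmidt norm is lower semicontinuous under
strong convergence. Thus, for $\eta\in C_c(I^\circ)$ with $\abs\eta\le1$,
\begin{equation}\label{eq:dyn}
\norm{\chi_{\cA_L}\eta(H)\chi}_\HS^2\le2M_L+CL^de^{-mL/3}.
\end{equation}
For Borel $\eta$ with $\abs\eta\le\chi_{I^\circ}$, the operator $\eta(H)$ is a
strong limit of operators of this kind, so \eqref{eq:dyn} persists. For the same
reason the supremum in (b) can be taken over a countable set, and is measurable.
Summing \eqref{eq:dyn} over $L=2^n$ with weights $(2L)^{2p}$, and using (F1) for
the remaining bounded region, we obtain (b).

By (b), the following holds almost surely for all $x\in\Z^d$ and $\phi\in L^2$.
The functions $e^{-itH}P_{I^\circ}(H)\chi_{\Lambda_1(x)}\phi$, $t\in\R$, have
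uniformly small norm outside large boxes. As $\chi_{\Lambda_L}P_I(H)$ is compact,
they form a precompact set. Vectors with precompact orbit belong to the pure
point subspace, so there is no continuous spectrum in $I^\circ$.

Since $Z_L\cap I^\circ$ is open, strong resolvent convergence also gives
$\norm{P_{Z_L\cap I^\circ}(H)\chi}_\HS^2\le M_L$. Almost surely $M_{2^n}\to0$, for
every center $x\in\Z^d$. Let $\psi$ be a normalized eigenfunction with eigenvalue
$E\in I^\circ$, and choose the center so that $\chi\psi\ne0$. If $E\in Z_L$, then
$M_L\ge\norm{\chi\psi}^2$. Hence $E\notin Z_L$ for all large $L=2^n$, and
$\norm\psi_{\cA_L}\le e^{-mL/6}$ by Lemma~\ref{lem:red}(i). This proves (a) with
$c=m/13$.

If (A4) holds for every $a$, fix $L_0$ for one of them. Then \eqref{eq:rec} holds
for every $a$, with a constant depending on $a$. So all the bounds $O(L^{-q})$
above hold for every $q$.
\end{proof}

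We close by showing that some continuity of the distributions is necessary,
even in the setting of \cite{BLS}.

\begin{prop}
In every dimension there is a model satisfying \emph{(A1)--(A3)}, with $A=0$,
$V_0$ bounded, $E_0=\inf\sigma(H_0)<\inf\sigma(H_0+W)$ and independent couplings
uniformly distributed on $\{0,1\}$, such that for every $\delta>0$ and $p>0$ the
expectation in Theorem~\ref{thm:main}\emph{(b)} is infinite for some $x$.
\end{prop}

\begin{proof}
Let $e(b)=\inf\sigma(-\Delta-b\chi_{\Lambda_1})$. Choose
$0<b_1<b_2<\dots\to b_\infty<\infty$ with $e(b_1)<0$. Then $e(b_i)$ decreases
strictly to $E_0:=e(b_\infty)$. Let $(i_n)$ be a sequence in which every positive
integer occurs infinitely often. With points $x_n$ to be chosen, put
$\chi_n=\chi_{\Lambda_1(x_n)}$, $U_n=b_{i_n}\chi_n$ and $V_0=-W$. Thus
\[
H(\omega)=-\Delta-\sum_n(1-\omega_n)U_n,\qquad H_0+W=-\Delta .
\]
We choose $x_n$ inductively, so far out that
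$\abs{x_n}\ge\abs{x_{n-1}}+2^{n^2}$ and
$\inf\sigma(-\Delta-\sum_{l\le n}U_l)>E_0$. This is possible: as
$\abs{x_n}\to\infty$, the infimum tends to the smaller of its previous value and
$e(b_{i_n})$, by the IMS localization formula. Then $\inf\sigma(H_0)=E_0<0$.

At step $n$ we also impose finitely many conditions on the later points. Let
$l<n$ with $i_l=i_n=i$. The ground state $\psi$ of $h=-\Delta-U_l-U_n$ is simple
and isolated, with energy in $(E_0,e(b_i)]$. Normalize it. By reflection
symmetry and the energy bound,
\[
\norm{\chi_l\psi}^2=\norm{\chi_n\psi}^2\ge\frac{\abs{e(b_1)}}{2b_\infty}=:2c_0 .
\]
Take a continuous $\eta$ with values in $[0,1]$, supported in
$(E_0,e(b_i)+1/i)$, such that $\eta(h)$ is the projection onto $\psi$. Then
$\norm{\chi_n\eta(h)\chi_l}\ge2c_0$. By strong resolvent convergence,
$\norm{\chi_n\eta(h+V)\chi_l}\ge c_0$ for all potentials $\abs V\le b_\infty$ that
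vanish on a sufficiently large box. We place all later wells outside this box.

With probability $2^{-n}$ we have $\omega_l=\omega_n=0$ and $\omega_j=1$ for all
other $j\le n$, and then $H(\omega)=h+V$ with such a $V$. Given $\delta$, choose
$i$ with $e(b_i)+1/i<E_0+\delta$, and $l$ with $i_l=i$. At $x=x_l$ the expectation
in (b) is at least $c_0^2\,2^{-n}(2^{n^2}-1)^{2p}$ for infinitely many $n$, so it
is infinite.
\end{proof}

\end{document}
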